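# Stability for Varieties of Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the stable varieties of arbitrary signature and show that they are exactly the varieties without the independence property. We also give a stable variety of finite signature that does not split into an affine part and a combinatorial part.

## 1. Introduction

This article concerns the question of when every algebra in a variety has a stable first order theory. Answers are known under several additional hypotheses, such as congruence modularity or superstability. We give a necessary and sufficient condition that applies to every variety.

Let us first recall the notions involved.

**Definition 1.1.** Let $\mathcal K$ be an elementary class. A formula $\varphi(x;y)$ **codes** a relation $\Gamma\subseteq n\times n$ in $\mathcal K$ if there are $A\in\mathcal K$ and tuples $a_i,b_j$ from $A$ such that
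$$A\models\varphi(a_i;b_j)\iff (i,j)\in\Gamma .$$
The formula has the **order property** if it codes the relation $<$ for every $n$, and it is **stable** otherwise. It has the **independence property** if it codes every $\Gamma$ for every $n$. The class $\mathcal K$ is **stable** if all formulas are stable, and **dependent** if no formula has the independence property.

By compactness, $\mathcal K$ is stable or dependent exactly when the theory of each of its members is. The guiding example is a variety of modules. Suppose that $X$ and $Y$ are elementary submodules of a module $N$, and that they are independent in the sense of forking over a common elementary submodule $Z$. The following facts are classical, see [13]:

1. the theory of $N$ is stable,
2. $X+Y$ is the pushout of $X$ and $Y$ over $Z$,
3. $X+Y$ is an elementary submodule of $N$.

The stability theory of general varieties goes back to John Baldwin and Alistair Lachlan [1]. Baldwin and Ralph McKenzie showed in [2] that a stable variety is abelian, so that a congruence modular variety is stable if and only if it is affine. At the other extreme, T. G. Mustafin showed in [9] that the variety of actions of a monoid is stable if and only if the principal left ideals of the monoid form a chain.

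The strongest structure theorems combine these two kinds of example. Following work of Bradd Hart and Matthew Valeriote [7], it was shown by Hart, Sergei Starchenko and Valeriote in [6] that a superstable variety is the varietal product of an affine variety and a combinatorial variety. Hart, Anand Pillay and Starchenko obtained such a decomposition in [5] for stable varieties none of whose completions has the dimensional order property. The general question, which varieties are stable, is Problem 2.4 in the collection [16].

We show that facts (2) and (3) contain the answer. A variety is stable if and only if, for each of its algebras $A$, the free product of two ultrapowers of $A$ amalgamated over $A$ embeds elementarily into the iterated ultrapower. We also show that a dependent variety is stable. Both statements hold for quasivarieties.

This criterion refers to elementary embeddings. It is not a Mal'cev condition, and we do not obtain a list of the stable varieties up to term equivalence. We do show that the decomposition of [5] and [6] fails for stable varieties, even in a finite signature.

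Two earlier results are close to the second statement. Building on the work of E. A. Palyutin [11], Ben De Bondt, Ilijas Farah and Alessandro Vignati show in [4] that a dependent *complete* theory preserved by reduced products is stable. Most completions of a variety are not of this kind. Samuel Braunfeld and Michael Laskowski prove in [3] that a dependent universal class of *relational* structures is monadically dependent, and is stable if its atomic formulas are. Monadic dependence already fails for vector spaces, so their route is not available for algebras. We do use their device of deleting witnesses from an indiscernible array. The idea of examining the subalgebra generated by independent models is familiar from [5], [6] and [7].

Section 2 states the results and fixes notation. Sections 3 and 4 treat arbitrary universal classes, and Section 5 applies them to varieties. Section 6 contains the example in finite signature.

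## 2. Preliminaries

### 2.1. Background

A **universal class** is a class of structures axiomatized by universal sentences, in any language. Varieties and quasivarieties are universal classes. Lower case letters may denote finite tuples, and $a\in X$ means that all entries of $a$ lie in $X$. For substructures $X,Y$ of $N$ we write $X\vee Y$ for the substructure they generate. Every tuple from $X\vee Y$ has the form $t(a,b)$, where $t$ is a tuple of terms, $a\in X$ and $b\in Y$.

The following strengthening of abelianness comes from commutator theory, see Kiss [8].

**Definition 2.1.** An algebra satisfies the **two term condition** if every equation $s(x,y)=t(x,y)$ that holds at $(a,b)$, $(a,b')$ and $(a',b)$ also holds at $(a',b')$.

Let $U$ and $W$ be ultrafilters on sets $I$ and $J$. Their product is
$$U\otimes W=\{S\subseteq I\times J:\{i:\{j:(i,j)\in S\}\in W\}\in U\}.$$
The projections of $I\times J$ identify the ultrapowers $A^U$ and $A^W$ with elementary substructures of $A^{U\otimes W}$, both containing $A$.

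**Definition 2.2.** Let $\mathcal V$ be a quasivariety, and write $X*_ZY$ for a pushout computed in $\mathcal V$. The **canonical maps** of $\mathcal V$ are the homomorphisms
$$\gamma:A^U*_AA^W\longrightarrow A^{U\otimes W}$$
induced by these identifications, where $A\in\mathcal V$ and $U,W$ are ultrafilters.

We will prove the following.

- **(A)** A universal class is stable if and only if it is dependent and its atomic formulas are stable (Theorem 4.4).
- **(B)** All canonical maps of a quasivariety are injective if and only if its members satisfy the two term condition (Proposition 5.3).
- **(C)** A quasivariety is stable if and only if it is dependent, and if and only if all its canonical maps are elementary embeddings (Theorem 5.4).
- **(D)** Some stable variety of finite signature is not the varietal product of an affine variety and a strongly abelian variety (Theorem 6.5).

### 2.2. Stable Formulas

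We use three standard facts, for which see [14, Chapter II] and [12, Chapter 1].

**Proposition 2.3.**

1. *A Boolean combination of stable formulas in the variables $(x;y)$ is stable.*
2. *Suppose that $\varphi(x_1,\dots,x_m)$ is stable for every partition of its variables into two parts, and let $(w_i)$ be an infinite indiscernible sequence. Then $\varphi(w_{i_1},\dots,w_{i_m})$ has the same truth value for all distinct $i_1,\dots,i_m$, in any order.*
3. *Suppose that $\varphi(x;y)$ is stable in the theory of $Z$. Let $S$ be a set of tuples from $Z$ such that*
$$\{\varphi(x;c):c\in S\}\cup\{\neg\varphi(x;c):c\in Z,\ c\notin S\}$$
*is finitely satisfiable in $Z$. Then $S$ is defined in $Z$ by a Boolean combination of formulas $\varphi(e;y)$ with $e\in Z$.*

### 2.3. Levels and Squares

Our arguments proceed by induction on the number of quantifier blocks. Let $\Delta_0$ be the set of quantifier free formulas. Let $\Delta_{k+1}$ be the set of Boolean combinations of formulas $\exists z\,\theta$, where $\theta\in\Delta_k$ and $z$ is a possibly empty tuple. Each $\Delta_k$ is closed under substitution of terms, and every formula is equivalent to a member of some $\Delta_k$.

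We say that **$\Delta_k$ is stable** in a class if each of its formulas is stable for every partition of its variables. We write $X\le_kN$ if $X$ is a substructure of $N$ and all $\Delta_k$ formulas with parameters in $X$ have the same truth value in $X$ and $N$. The following properties are immediate.

1. The relation $\le_k$ is transitive.
2. $X\le_{k+1}N$ if and only if $X\le_kN$ and every $\Delta_k$ formula over $X$ that is satisfiable in $N$ is satisfied by a tuple from $X$.
3. If $X\subseteq Y\le_kN$ and $X\le_{k+1}N$, then $X\le_{k+1}Y$.

**Definition 2.4.** A **$k$-square** in $N$ is a triple $(Z;X,Y)$ such that $Z,X,Y\le_kN$ and $Z\subseteq X\cap Y$, and the following holds:

$(*)$ If $\varphi\in\Delta_k$, $a\in X$, $b\in Y$ and $N\models\varphi(a,b)$, then $N\models\varphi(a,c)$ for some $c\in Z$.

By Łoś's theorem, $(A;A^W,A^U)$ is a $k$-square in $A^{U\otimes W}$ for every $k$. It will be important that the three structures in a square need not be elementary in $N$.

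**Lemma 2.5.** *Let $N$ belong to a class in which $\Delta_k$ is stable. If $(Z;X,Y)$ is a $k$-square in $N$ and $Z\le_{k+1}N$, then $(Z;Y,X)$ is a $k$-square.*

*Proof.* Suppose that $\varphi(a,b)$ holds, where $\varphi\in\Delta_k$, $a\in X$ and $b\in Y$, but that $\varphi(c,b)$ fails for every $c\in Z$. We choose $b_0,c_0,b_1,c_1,\dots$ in $Z$ in turn. By $(*)$ there is $b_n$ with
$$\varphi(a,b_n)\wedge\bigwedge_{i<n}\neg\varphi(c_i,b_n).$$
The formula $\bigwedge_{j\le n}\varphi(x,b_j)$ is satisfied by $a$, hence by some $c_n\in Z$. Now $\neg\varphi(c_i,b_j)$ holds exactly when $i<j$, which contradicts stability. ∎

## 3. Joins of Squares

Throughout this section and the next, $\mathcal K$ is a universal class in a language $L$. Consider the following statement.

$(G_k)$ If $(Z;X,Y)$ is a $k$-square in some $N\in\mathcal K$, then $X\vee Y\le_kN$.

The statement $(G_0)$ is trivial. We will show that $(G_k)$ holds whenever $\Delta_k$ is stable. If a join lacks a witness for some formula, we construct structures that have witnesses for longer and longer initial segments of a fixed sequence. Amalgamating these structures produces the order property. The amalgamation comes first.

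**Lemma 3.1.** *Suppose that $\Delta_k$ is stable in $\mathcal K$ and that $(G_k)$ holds. Let $Z\le_{k+1}E_i\in\mathcal K$ for $i<n$. Then there are $D\in\mathcal K$ and embeddings $f_i:E_i\to D$, each the identity on $Z$, such that $f_i(E_i)\le_{k+1}D$.*

*Proof.* By transitivity and induction it is enough to treat two structures $E$ and $E'$.

Let $I$ consist of the finite sets of $\Delta_k$ sentences with parameters in $E'$ that are true in $E'$. Since $Z\le_{k+1}E'$, for each $s\in I$ there is a function $f_s:E'\to Z$ that is the identity on $Z$ and carries each sentence of $s$ to a sentence true in $Z$, and hence in $E$. Let $U$ be an ultrafilter on $I$ containing all sets $\{s:s\supseteq s_0\}$. Put $N=E^U$ and $f(e)=(f_s(e))_s/U$.

The map $f$ preserves all $\Delta_k$ formulas. It is therefore an embedding over $Z$, and $Y=f(E')$ satisfies $Y\le_kN$. By Łoś's theorem, $(Z;E,Y)$ is a $k$-square in $N$. Put $D=E\vee Y$. Then $D\in\mathcal K$, and $D\le_kN$ by $(G_k)$. Since $E\preceq N$, we get $E\le_{k+1}D$.

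It remains to show that $Y\le_{k+1}D$. Suppose that $\theta(z,b)$ is satisfied in $D$, where $\theta\in\Delta_k$ and $b\in Y$. Then
$$N\models\theta(t(a,b'),b)$$
for some terms $t$, some $a\in E$ and some $b'\in Y$. We have $Z\le_{k+1}N$, so Lemma 2.5 lets us replace $a$ by a tuple $c\in Z$. The resulting solution $t(c,b')$ lies in $Y$. ∎

**Proposition 3.2.** *If $\Delta_{k+1}$ is stable in $\mathcal K$ and $(G_k)$ holds, then $(G_{k+1})$ holds.*

*Proof.* Suppose that the $(k+1)$-square $(Z;X,Y)$ in $N\in\mathcal K$ is a counterexample. By $(G_k)$ we have $X\vee Y\le_kN$. Hence there are $\theta(z,x,y)\in\Delta_k$, $a\in X$ and $b\in Y$ such that $\chi(x,y)=\exists z\,\theta$ holds at $(a,b)$ in $N$, while
$$N\models\neg\theta(t(p,q),a,b)\quad\text{for all terms $t$, all $p\in X$ and all $q\in Y$.}\tag{3.1}$$

All these assumptions are expressed by sets of first order sentences about the expansion $(N,X,Y,Z,a,b)$. We may therefore assume that this expansion is $\kappa^+$-saturated, where $\kappa=|L|+\aleph_0$.

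Call $P\subseteq X$ **small** if $P=X\cap N_0$ for some elementary substructure $N_0$ of the expansion with $|N_0|\le\kappa$. Every small set contains $a$, and every subset of $X$ of size at most $\kappa$ lies in a small set. If $P$ is small, then $P\preceq X$ and $P\cap Z\preceq Z$. The elementarity of $N_0$ also shows that $(P\cap Z;P,Z)$ is a $k$-square. By $(G_k)$,
$$Z\le_{k+1}P\vee Z\le_kN.\tag{3.2}$$

*Claim.* Let $P$ be small, and suppose that $c\in Z$ satisfies in $N$ the same $\Delta_{k+1}$ formulas over $P$ as $b$. Then $P\vee Z\models\neg\chi(a,c)$.

Suppose otherwise. By (3.2), there are terms $t$ and tuples $p\in P$, $q\in Z$ with $N\models\theta(t(p,q),a,c)$. Consider the $\Delta_k$ formula
$$\varphi(u,x;v,y)=\theta(t(u,v),x,y).$$
It is stable in the theory of $Z$, because $Z\in\mathcal K$. The $\varphi$-type of $(p,a)$ over $Z$ is finitely satisfiable in $Z$, because $Z\le_{k+1}N$. By Proposition 2.3(3), there are $\delta\in\Delta_k$ and $r\in Z$ such that
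$$N\models\varphi(p,a;v,y)\leftrightarrow\delta(v,y,r)\tag{3.3}$$
for all $v,y\in Z$. By the elementarity of $N_0$ we may take $r\in P\cap Z$. The negation of (3.3) is a $\Delta_k$ formula over $X$, so $(*)$ shows that (3.3) holds for all $v,y\in Y$ as well.

Now $\delta(q,c,r)$ holds. Thus $\exists v\,\delta(v,y,r)$ is satisfied by $c$, and therefore by $b$. Since $Y\le_{k+1}N$, there is $q'\in Y$ with $\delta(q',b,r)$. Then (3.3) gives $\theta(t(p,q'),a,b)$, which contradicts (3.1). The claim is proved.

We next choose small sets $P_0\subseteq P_1\subseteq\cdots$ and tuples $c_j\in Z$. Given $P_j$, use $(*)$ and saturation to find $c_j\in Z$ satisfying the same $\Delta_{k+1}$ formulas over $P_j$ as $b$. In particular $N\models\chi(a,c_j)$. Since $X\le_{k+1}N$, this has a witness in $X$. Let $P_{j+1}$ be a small set containing $P_j$ and this witness.

Put $E_i=P_i\vee Z$. If $j<i$, then $E_i\models\chi(a,c_j)$ by (3.2). If $j\ge i$, then $E_i\models\neg\chi(a,c_j)$ by the claim. For any $n$, apply Lemma 3.1 to $E_0,\dots,E_{n-1}$. In the resulting $D\in\mathcal K$,
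$$D\models\chi(f_i(a),c_j)\iff j<i .$$
Reversing the indices shows that $\chi$ has the order property. This contradicts the stability of $\Delta_{k+1}$. ∎

**Theorem 3.3.** *If $\Delta_k$ is stable in $\mathcal K$, then $(G_k)$ holds.*

*Proof.* The sets $\Delta_k$ increase with $k$, so this follows from Proposition 3.2 by induction. ∎

## 4. Order and Independence

We start with the simplest case. Suppose that $L$ is relational and that an existential formula $\exists z\,\theta(z,x,y)$ orders a long sequence. Pick a set of rows from the beginning of the sequence and a set of columns from the end, and choose a witness $z_{ij}$ for each row $i$ and column $j$. One then tries to code a relation $\Gamma$ by keeping only those $z_{ij}$ with $(i,j)\in\Gamma$.

Two things can go wrong in general. If $\theta$ contains quantifiers, then passing to a substructure may change its meaning. If $L$ contains operations, then the remaining witnesses may generate a deleted one. Theorem 3.3 will remove the first difficulty, and the second will contradict the ordering.

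Assume that $\Delta_k$ is stable in $\mathcal K$, and that $\chi(x;y)=\exists z\,\theta(z,x,y)$ has the order property, where $\theta\in\Delta_k$. By compactness and Ramsey's theorem, some $N\in\mathcal K$ has a Skolem expansion containing an indiscernible sequence $e_i=(a_i,b_i)$, $i\in\mathbb Q$, such that
$$N\models\chi(a_i;b_j)\iff i<j .$$
Joins will always be taken in the original language $L$.

Call the rationals in $(0,1)$ **rows** and those in $(2,3)$ **columns**. A **cell** is a set consisting of at most one row and at most one column. Put $B=\mathbb Q\setminus[0,3]$. For a cell $s$, let $H(s)$ be the Skolem hull of $\{e_i:i\in B\cup s\}$. Then $H(s)\preceq N$.

**Lemma 4.1.** *Let $s,s_1,\dots,s_m$ be cells, and let $u_l\in H(s_l)$ for each $l$. There are $u_l'\in H(s_l\cap s)$ such that*

1. *$u'_l=u_l$ whenever $s_l\subseteq s$, and*
2. *$(u_1,\dots,u_m)$ and $(u_1',\dots,u_m')$ satisfy the same $\Delta_k$ formulas.*

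*Proof.* Write each $u_l$ as a Skolem term in the $e_i$ with $i\in B\cup s_l$. Only finitely many indices from $B$ occur, so for some $\epsilon>0$ none of them lies in $(-\epsilon,3+\epsilon)$.

For rational $i\in(-\epsilon,1)$, let $w_i$ be the tuple obtained from $(u_1,\dots,u_m)$ by replacing every row index by $i$. The sequence $(w_i)$ is indiscernible. If $s_l$ contains the row $i$, then $u_l$ is an entry of $w_i$. If $s_l$ contains no row, then $u_l$ is an entry of every $w_i$. By Proposition 2.3(2), any injective renaming of the rows within $(-\epsilon,1)$ preserves the $\Delta_k$ formulas satisfied by $(u_1,\dots,u_m)$. Leave the row of $s$ fixed, if there is one, and send the other rows to distinct points of $(-\epsilon,0)$.

Now repeat the argument for the columns, using the interval $(2,3+\epsilon)$ and sending the columns outside $s$ into $(3,3+\epsilon)$. All renamed indices lie in $B$, so the resulting elements are as required. ∎

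Let $F$ be a finite nonempty family of cells that is closed under subsets. Put
$$N_F=\bigvee_{s\in F}H(s).$$

**Lemma 4.2.** *$N_F\le_kN$.*

*Proof.* We use induction on $|F|$. The case $F=\{\emptyset\}$ is clear. Otherwise let $s$ be maximal in $F$, and let $\partial s$ be the family of proper subsets of $s$. Put
$$Z=N_{\partial s},\qquad X=H(s),\qquad Y=N_{F\setminus\{s\}}.$$
Then $Z,Y\le_kN$ by induction, and $X\preceq N$.

To check $(*)$, take $a\in X$ and $b\in Y$. Write $b=t(u_1,\dots,u_m)$ with $u_l\in H(s_l)$ and $s_l\in F\setminus\{s\}$. By maximality, each $s_l\cap s$ belongs to $\partial s$. Apply Lemma 4.1 to the entries of $a$ together with the $u_l$. It fixes $a$ and replaces $b$ by $t(u_1',\dots,u_m')\in Z$, preserving all $\Delta_k$ formulas.

Hence $(Z;X,Y)$ is a $k$-square, and $N_F=X\vee Y\le_kN$ by Theorem 3.3. ∎

**Proposition 4.3.** *The formula $\chi$ has the independence property in $\mathcal K$.*

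*Proof.* Take finite sets $R$ of rows and $C$ of columns, and let $\Gamma\subseteq R\times C$. Let $F$ consist of the empty set, the singletons from $R\cup C$, and the cells $\{i,j\}$ with $(i,j)\in\Gamma$. Then $N_F\in\mathcal K$. We show that, for $i\in R$ and $j\in C$,
$$N_F\models\chi(a_i;b_j)\iff(i,j)\in\Gamma .$$
By Lemma 4.2, the left side says that $N\models\theta(z,a_i,b_j)$ for some $z\in N_F$. If $(i,j)\in\Gamma$, there is such a $z$ in $H(\{i,j\})$.

Suppose that $(i,j)\notin\Gamma$ and that there is such a $z$ in $N_F$. Lemma 4.1, applied with $s=\{i,j\}$, moves it into $H(\{i\})\vee H(\{j\})$. Thus
$$N\models\theta\big(t(p(e_i),q(e_j)),a_i,b_j\big),$$
where $t$ consists of $L$-terms, and $p,q$ consist of Skolem terms with parameters indexed by $B$. The sequence $(p(e_h),q(e_h),e_h)$, for rational $h\in(0,3)$, is indiscernible. By Proposition 2.3(2) we may exchange $i$ and $j$, which gives
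$$N\models\theta\big(t(p(e_j),q(e_i)),a_j,b_i\big).$$
Then $\chi(a_j;b_i)$ holds in $N$ although $j>i$, a contradiction. ∎

**Theorem 4.4.** *A universal class is stable if and only if it is dependent and its atomic formulas are stable.*

*Proof.* Necessity is clear. For sufficiency, $\Delta_0$ is stable by Proposition 2.3(1). If $\Delta_k$ is stable, then so is every formula $\exists z\,\theta$ with $\theta\in\Delta_k$, by Proposition 4.3. Hence $\Delta_{k+1}$ is stable. ∎

## 5. Amalgamated Free Products

In this section $\mathcal V$ is a quasivariety. The criterion for stability asks that the canonical maps be injective and that their images be elementary. An example shows that the first requirement, which we will identify with the two term condition, is not enough.

Consider the semigroups satisfying $xyz=xz$. In such a semigroup the products form a rectangular band. Let $\lambda(x)$ and $\rho(x)$ be the two coordinates of $x^2$ in this band. Every equation is equivalent to a conjunction of conditions of the forms
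$$x=y,\qquad x=x^2,\qquad \lambda(x)=\lambda(y),\qquad \rho(x)=\rho(y),$$
so the two term condition holds. Now take the rectangular band $n\times n$, and for each $(i,j)\in\Gamma$ adjoin one new element that multiplies like $(i,j)$. The formula $\exists z\,(z\ne z^2\wedge z^2=xy)$ then codes $\Gamma$, so this variety is unstable.

**Lemma 5.1.** *Suppose that all members of $\mathcal V$ satisfy the two term condition. Let $(Z;X,Y)$ be a $0$-square in $N\in\mathcal V$ with $Z\le_1N$. Then the natural map $X*_ZY\to N$ is injective.*

*Proof.* Let $\varepsilon(x,y)$ be an equation that holds in $N$ at $(a,b)$, where $a\in X$ and $b\in Y$. We must show that it holds at $(a,b)$ in the pushout.

By $(*)$ there is $b_0\in Z$ with $\varepsilon(a,b_0)$. Since $Z\le_1N$, there is $a_0\in Z$ with $\varepsilon(a_0,b_0)$. The two term condition in $N$ gives $\varepsilon(a_0,b)$. These three instances hold in $X$, $Z$ and $Y$ respectively, so they hold in $X*_ZY$. The two term condition in $X*_ZY$ now gives $\varepsilon(a,b)$. ∎

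**Lemma 5.2.** *Suppose that every canonical map of $\mathcal V$ preserves both $\varphi(x;y)$ and its negation. Then $\varphi$ is stable.*

*Proof.* Otherwise some $A\in\mathcal V$ contains tuples with $\varphi(a_i;b_j)\iff i<j$ for all $i,j\in\omega$. Let $U$ be a nonprincipal ultrafilter on $\omega$, and put $a=(a_i)/U$ and $b=(b_i)/U$. Write $a^1,b^1$ and $a^2,b^2$ for the copies of $a,b$ in the two factors of $A^U*_AA^U$.

In $A^{U\otimes U}$, the formula $\varphi$ holds at the image of $(a^1;b^2)$ and fails at the image of $(a^2;b^1)$. By hypothesis the same is true in the pushout. This is impossible, because the pushout has an automorphism exchanging its two factors. ∎

**Proposition 5.3.** *The following are equivalent:*

1. *all members of $\mathcal V$ satisfy the two term condition,*
2. *all canonical maps of $\mathcal V$ are injective,*
3. *all equations are stable in $\mathcal V$,*
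4. *no equation has the independence property in $\mathcal V$.*

*Proof.* Lemma 5.1, applied to $(A;A^W,A^U)$, shows that (1) implies (2). Lemma 5.2 shows that (2) implies (3), and (3) clearly implies (4).

Suppose that (1) fails. Then in some $A\in\mathcal V$ an equation holds at $(a,b)$, $(a,b')$ and $(a',b)$, but not at $(a',b')$. Let $\Gamma\subseteq n\times n$. In $A^n$, let $a_i$ have value $a'$ at coordinate $i$ and value $a$ elsewhere. Let $b_j$ have value $b$ at those coordinates $i$ with $(i,j)\in\Gamma$, and value $b'$ elsewhere. The equation holds at $(a_i,b_j)$ exactly when $(i,j)\in\Gamma$. Thus (4) fails. ∎

**Theorem 5.4.** *For a variety or quasivariety $\mathcal V$, the following are equivalent:*

1. *$\mathcal V$ is stable,*
2. *$\mathcal V$ is dependent,*
3. *every canonical map $A^U*_AA^W\to A^{U\otimes W}$ is an elementary embedding,*
4. *every $A\in\mathcal V$ satisfies the two term condition, and $A^U\vee A^W\preceq A^{U\otimes W}$ for all ultrafilters $U,W$.*

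*Proof.* Conditions (1) and (2) are equivalent by Proposition 5.3 and Theorem 4.4. Condition (1) implies (4) by Proposition 5.3 and Theorem 3.3. The image of a canonical map is $A^U\vee A^W$, so (4) implies (3) by Proposition 5.3. Finally, (3) implies (1) by Lemma 5.2. ∎

The description of independence in modules now extends to every stable variety.

**Corollary 5.5.** *Let $\mathcal V$ be stable, and let $Z\preceq X,Y\preceq N\in\mathcal V$. Then $X$ and $Y$ are independent over $Z$ if and only if the natural map $X*_ZY\to N$ is an elementary embedding.*

*Proof.* In a stable theory, independence over a model is finite satisfiability in that model. Thus, if $X$ and $Y$ are independent, $(Z;X,Y)$ is a $k$-square for every $k$. The map is then injective by Lemma 5.1, and its image is elementary by Theorem 3.3.

Conversely, suppose that the map is an elementary embedding. In an elementary extension of $N$, choose a copy $Y'$ of $Y$ that has the same type over $Z$ and is independent from $X$ over $Z$. By the first part, the pushout also embeds elementarily onto $X\vee Y'$. Hence $Y$ and $Y'$ have the same type over $X$. ∎

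## 6. An Indecomposable Stable Variety

Ol'shanskii proved in [10] that for every sufficiently large prime $p$ there is an infinite group $G=\langle g_1,g_2\rangle$ whose proper nontrivial subgroups all have order $p$. Fix such a group and a subgroup $H$ of order $p$. We need two properties of $G$.

- **(G1)** Each $g\ne1$ belongs to $uHu^{-1}$ for at most $p$ elements $u$. Indeed, $H$ is its own normalizer, since otherwise it would be normal and $G$ would have a subgroup of order $p^2$.
- **(G2)** $G$ has one end. By Stallings' theorem [15], a finitely generated group with more than one end has an element of infinite order.

Let $A$ be the set of finite subsets of $G$ that meet every left coset of $H$ in an even number of points. We give $A$ the constant $0=\emptyset$, the left translations by $g_1$ and $g_2$, and the operation
$$x\circ y=x\mathbin{\triangle}(y\cap H).$$
Let $\mathcal W$ be the variety generated by $A$. Since $G$ is periodic, translation by any element of $G$ is a term operation.

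For $M\in\mathcal W$ put $\pi(x)=0\circ x$ and $C=\pi(M)$. The group $G$ acts on $M$ and fixes $0$. The set $C$, with addition $\circ$, is an $\mathbb F_2H$-module annihilated by $\sum_{h\in H}h$. These assertions are identities that hold in $A$. Since $p$ is odd, $H$ fixes no nonzero element of $C$.

Let $\Pi$ be the group of functions $f:G\to C$ satisfying $f(uh)=h^{-1}f(u)$ for all $h\in H$. We let $G$ act on $\Pi$ by $(gf)(u)=f(g^{-1}u)$. Let $D\le\Pi$ consist of the functions of finite support. For $c\in C$, let $\iota(c)\in D$ be the function supported on $H$ with value $c$ at $1$. Then $D$ is the direct sum of the groups $g\,\iota(C)$, one for each coset $gH$.

For $x\in M$ define
$$x+g\,\iota(c)=g\big((g^{-1}x)\circ c\big),\qquad \widehat x(u)=\pi(u^{-1}x).$$
The first formula extends to an action of $D$ on $M$. The second defines an element $\widehat x\in\Pi$, which we call the **profile** of $x$. We have $\widehat0=0$, and
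$$g(x+d)=gx+gd,\quad \widehat{gx}=g\widehat x,\quad \widehat{x+d}=\widehat x+d,\quad x\circ y=x+\iota(\widehat y(1)).\tag{6.1}$$
Each of these assertions is again a family of identities, once elements of $C$ are written as values of $\pi$. They hold in $A$, where the action is symmetric difference. In particular, $D$ acts freely on $M$.

For a subalgebra $B\le M$, put $C_B=C\cap B$, and let $D_B$ consist of the members of $D$ with values in $C_B$. The next two lemmas describe how subalgebras can be enlarged.

**Lemma 6.1.** *Let $f:B\to B'$ be an isomorphism between subalgebras of $M$. Let $\alpha:C_1\to C_1'$ be an isomorphism between submodules of $C$ that extends $f|_{C_B}$. Let $D_1$ and $D_1'$ consist of the members of $D$ with values in $C_1$ and $C_1'$. Then*
$$b+d\longmapsto f(b)+\alpha d$$
*is an isomorphism between the subalgebras $B+D_1$ and $B'+D_1'$. Moreover, $C_{B+D_1}=C_1$.*

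*Proof.* By (6.1), both sets are subalgebras and $C_{B+D_1}=C_1$. If $b+d=b'+d'$, then $d-d'=\widehat{b'}-\widehat b$ belongs to $D_B$. Hence $f(b')=f(b)+\alpha(d-d')$, and the map is well defined. It has an inverse of the same form. It respects the action of $G$, translations and profiles, so it is an isomorphism by (6.1). ∎

Call $x\in M\setminus B$ **normalized over $B$** if $\widehat x$ has values in $C_B$ and $gx\in x+D$ implies $gx=x$.

**Lemma 6.2.** *Suppose that $x\notin B$ and that $\widehat x$ has values in $C_B$. Let $K$ be the subgroup $\{g:gx\in x+D\}$.*

1. *There is $d\in D_B$, depending only on $K$ and $\widehat x$, such that $x+d$ is normalized over $B$.*
2. *If $x$ is normalized, then $K$ and $\widehat x$ determine the quantifier free type of $x$ over $B$.*

*Proof.* For $k\in K$ we have $k\widehat x-\widehat x\in D_B$. Two points in the same $D$-orbit are equal if they have the same profile. For (1) it therefore suffices to find $d\in D_B$ such that $\widehat x+d$ is $K$-invariant. There are two cases.

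Suppose that $K$ is finite, and put $d=\sum_{k\in K}(k\widehat x-\widehat x)$. Since $|K|$ is odd, $\widehat x+d=\sum_{k\in K}k\widehat x$, which is $K$-invariant.

Suppose that $K=G$. Then $\widehat x(g_i^{-1}u)=\widehat x(u)$ for $i=1,2$ and all but finitely many $u$. By (G2), $\widehat x$ is constant outside a finite set. The constant is fixed by $H$, so it is zero. Hence $\widehat x\in D_B$, and we take $d=-\widehat x$.

For (2), note that $gx+d=b\in B$ would give $d=\widehat b-g\widehat x\in D_B$, and hence $x\in B$. By (6.1), the subalgebra generated by $B$ and $x$ is therefore the disjoint union of $B$ and $Gx+D_B$. Since $x$ is normalized, $gx+d=g'x+d'$ holds exactly when $gK=g'K$ and $d=d'$. The operations are then determined by (6.1). ∎

**Proposition 6.3.** *If $M\in\mathcal W$ and $C\ne0$, then the theory of $M$ eliminates quantifiers.*

*Proof.* We may assume that $M$ is $\aleph_1$-saturated. By the usual back and forth argument, it is enough to show that an isomorphism $f:B\to B'$ between countable subalgebras of $M$ extends to any given $x\in M$.

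The ring $\mathbb F_2H$ is finite and semisimple, and each isotypic component of $C$ is finite or uncountable. Hence $f|_{C_B}$ extends to an embedding into $C$ of the module generated by $C_B$ and the values of $\widehat x$. By Lemma 6.1, we may assume that these values already lie in $C_B$. If $x\in B$ we are done. Otherwise, by Lemma 6.2(1), we may assume that $x$ is normalized, with stabilizer $K$.

Let $\xi\in\Pi$ be given by $\xi(u)=f(\widehat x(u))$. By Lemma 6.2(2), it remains to find an element $x'$ that is normalized over $B'$ and has stabilizer $K$ and profile $\xi$.

Suppose first that $K=G$. Every fixed point of $G$ has a constant profile, which must be zero. The set of fixed points is definable, so it is finite or uncountable. The map $f$ matches the fixed points in $B$ with those in $B'$, and $x$ is a fixed point outside $B$. So there is a fixed point $x'$ outside $B'$, as required.

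Now suppose that $K$ is finite. We impose the following countably many conditions:

- (a) $kx'=x'$ for $k\in K$;
- (b) $\widehat{x'}(u)=\xi(u)$ for $u\in G$;
- (c) $x'\ne b$ for $b\in B'$;
- (d) $gx'\ne x'+d$ for $g\notin K$ and $d\in D_{B'}$.

These suffice, because under (b) an equality $gx'=x'+d$ forces $d=g\xi-\xi\in D_{B'}$. By saturation we need only satisfy finitely many of them at a time.

Choose a finite set $F=KFH$ containing the finitely many arguments mentioned in (b). Let $e\in D$ agree with $\xi$ on $F$ and vanish elsewhere. Then $e$ is $K$-invariant. Fix a nonzero $c\in C$, and put
$$e_u=\sum_{k\in K}ku\,\iota(c),\qquad x_u=0+(e+e_u).$$
By (G1), for all but finitely many $u$ the cosets $kuH$ with $k\in K$ are distinct. For those $u$ the support of $e_u$ is exactly $KuH$. We show that each of the chosen conditions excludes only finitely many further $u$.

Condition (a) always holds for $x_u$. The chosen instances of (b) hold as soon as $KuH$ misses $F$. An equality $x_u=b$ determines $e_u$, and so confines $u$ to a finite set.

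Finally, $gx_u=x_u+d$ implies
$$ge_u-e_u=d',\qquad\text{where } d'=d-(ge-e).$$
If $d'\ne0$, then $gKuH\cup KuH$ meets the finite support of $d'$, which happens for only finitely many $u$. If $d'=0$, then $gu\in KuH$. In that case $k^{-1}g\in uHu^{-1}$ for some $k\in K$, and $k^{-1}g\ne1$. By (G1), this too happens for only finitely many $u$.

Since $G$ is infinite, some $x_u$ satisfies all the chosen conditions. ∎

Recall that an algebra is **strongly abelian** if $t(a,b)=t(a',b')$ implies $t(a,c)=t(a',c)$ for all terms $t$ and all tuples. The algebras in a combinatorial variety have this property.

**Proposition 6.4.** *No nontrivial member of $\mathcal W$ has a Mal'cev term, and $A$ is not strongly abelian.*

*Proof.* By (6.1) and induction, every term $t$ is equal in $\mathcal W$ to $z+d$. Here $z$ is either $0$ or a translate $gx_i$ of one variable. The element $d$ depends on the arguments, but is supported in a finite set $F$ that depends only on $t$.

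If $C=0$ in $M$, it follows that every term operation of $M$ depends on at most one variable. Suppose that $C\ne0$ and that $t$ is ternary. Choose $x\in0+D$ whose profile is nonzero somewhere outside $F$. At least one of $t(x,0,0)$ and $t(0,0,x)$ has zero profile outside $F$, and so differs from $x$. Thus $t$ is not a Mal'cev term.

For the last assertion, take a nonempty $y\in A$ contained in $H$. Then $y\circ y=0\circ0$, but $y\circ0\ne0\circ0$. ∎

**Theorem 6.5.** *The variety $\mathcal W$ has finite signature and is stable. It is not the varietal product of an affine variety and a strongly abelian variety.*

*Proof.* If $C=0$ in $M\in\mathcal W$, then $\circ$ is a projection and $M$ is a $G$-set with a named point. It is stable by the theorem of Mustafin quoted in the introduction.

Suppose that $C\ne0$. By Proposition 6.3 it suffices to count the quantifier free types of elements $x$ over a subalgebra $B$ of size at most $\lambda=2^{\aleph_0}$, in an elementary extension of $M$.

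The quantifier free module type of the countable tuple $\widehat x$ over $C_B$ is specified by saying which of countably many linear combinations lie in $C_B$, and what their values are. There are at most $\lambda^{\aleph_0}=\lambda$ possibilities. By Lemma 6.1, this information determines over $B$ the subalgebra $B_1$ generated by $B$ and the values of $\widehat x$. If $x\in B_1$, there are at most $\lambda$ choices for $x$. Otherwise Lemma 6.2 shows that its type is determined by the subgroup $K$, for which there are countably many choices. Hence the theory of $M$ is $\lambda$-stable.

If $\mathcal W$ were a varietal product as in the statement, its affine factor would be trivial by Proposition 6.4. Then $A$ would be strongly abelian, which contradicts the same proposition. ∎
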